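\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\def\e{\epsilon}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\N{\mathcal N}
\def\LL{\mathcal L}
\def\V{\mathcal V}
\def\m{\mathfrak m}
\def\p{\partial}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sharp lifespan estimate for random sound waves in the two-dimensional compressible Euler system, with or without critical damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-dimensional compressible Euler system with damping $\mu/(1+t)$, $0\le\mu\le1$, for irrotational Gaussian data of amplitude $\e$ spread over a large torus. Such waves may have large energy and no dispersive decay. We prove that with overwhelming probability the solution stays smooth up to time $\e^{-4/(3-2\mu)+\nu}$, for every $\nu>0$. The exponent is sharp: we prove matching upper bounds when the sound field borders on gas at rest. Without damping the time scale is $\e^{-4/3}$, strictly between the shock time $\e^{-1}$ of a plane wave and the kinetic time $\e^{-2}$ of wave turbulence.
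\end{abstract}

\section{Introduction}

We consider smooth solutions of the compressible Euler system
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\p_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=-\frac{\mu}{1+t}\rho u,
\end{aligned}\right.\qquad p=\frac{\rho^\gamma}{\gamma},
\end{equation}
on the torus $\T=\R^2/(L_1\mathbb Z\times L_2\mathbb Z)$. Here $\rho>0$ is the density, $u$ is the velocity, $\gamma>1$ and $0\le\mu\le1$. The data form a random sound field,
\begin{equation}\label{data}
\rho(0)=1+\e\,\psi_1*(\chi\zeta_1),\qquad u(0)=\e\,\nabla\psi_2*(\chi\zeta_2).
\end{equation}
The $\zeta_j$ are independent real white noises on $\T$. The real functions $\psi_j\in C_c^\infty(\R^2)$ are fixed, and $\int\psi_1=0$. The envelope $\chi=\chi(x_1)$ is any measurable function with values in $[-1,1]$. For $\chi\equiv1$ the field is statistically homogeneous, with amplitude $\e$ everywhere and energy of order $\e^2L_1L_2$.

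\subsection{Review of the literature}

\subsubsection{Euler system without damping}
A plane wave of amplitude $\e$ breaks at a time of order $\e^{-1}$ \cite{Lax}. Compactly supported data also form singularities \cite{Si85,Ra}, but later, because the wave spreads. In the plane the time is of order $\e^{-2}$ for radial or irrotational data \cite{Al,Si97}.

\subsubsection{Euler system with damping}
Global existence and blow-up with time-dependent damping were studied in \cite{HY,HWY}. Sugiyama \cite{Su} found the sharp lifespan in one dimension. In two dimensions Lai and Schiavone \cite{LS} proved an upper bound, and Cai, Lai and Su \cite{CLS} matched it for compactly supported irrotational data. In dimension $n=1,2$, with $\mu<3-n$, the answer is
\begin{equation}\label{known}
T\approx\e^{-2/(3-n-\mu)}.
\end{equation}
In all these results the lower bound is the time during which $\int\|\nabla(\rho,u)\|_{L^\infty}dt$ stays bounded. The gain over plane waves comes entirely from decay.

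\subsubsection{Random waves}
It has long been debated whether random sound is a weakly interacting wave field \cite{ZS} or a collection of shocks \cite{KP}. The formal theory \cite{NA,LLNZ} shows that resonances are collinear and that their effect depends strongly on the dimension. In two dimensions the wave kinetic equation, which would act on the time scale $\e^{-2}$, is singular \cite{GKLN}.

Rigorous long-time results for random waves mostly concern semilinear equations, see \cite{DH}. The closest quasilinear work is that of Deng, Ionescu and Pusateri \cite{DIP1,DIP2} on gravity water waves. They reach time $\e^{-8/3+}$ by combining a random expansion with a deterministic energy estimate, and we follow this division of the proof. Their energy estimate uses the absence of quadratic resonances, which fails for sound. We know of no result for \eqref{euler}--\eqref{data} on a large torus that passes the breaking time of a plane wave.

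The formal theory suggests the right scale. During a time $t$, only the waves within an angle $t^{-1/2}$ of a given ray stay in phase with it. They carry a fraction $t^{-1/2}$ of the energy, so their amplitude is $\e t^{-1/4-\mu/2}$. The time integral of this amplitude becomes of order one at
\[
T_\e:=\e^{-4/(3-2\mu)}.
\]
This is \eqref{known} with $n=3/2$. Our goal is to prove that $T_\e$ is the true scale.

\begin{table}[htb]
\centering
\caption{Lifespan of two-dimensional irrotational flows of amplitude $\e$}
\smallskip
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Data}&$0\le\mu<1$&$\mu=1$&\textbf{Reference}\\\hline
plane wave&$\e^{-2/(2-\mu)}$&$\e^{-2}$&\cite{Lax,Su}\\\hline
random, extended&$\e^{-4/(3-2\mu)+o(1)}$&$\e^{-4+o(1)}$&Theorems \ref{thm1}, \ref{thm2}\\\hline
compact support&$\e^{-2/(1-\mu)}$&$\exp(C/\e)$&\cite{Ra,Si97,LS,CLS}\\\hline
\end{tabular}
\end{table}

There are two difficulties. First, Picard iterates of every order must be bounded in thin angular sectors. We do this without diagrams, by an induction based on the Gaussian Poincar\'e inequality. This device is borrowed from singular stochastic equations \cite{LOTT,CM}.

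Second, the iteration loses derivatives, and $\int\|\nabla u\|_{L^\infty}dt$ is now a negative power of $\e$. The usual energy estimate therefore loses an exponential factor. We replace it by two estimates that lose only powers of $\e$. One expresses the conservation of wave action \cite{BG}. The other uses an escape function, in the spirit of \cite{MRS}, and says that very high frequencies do not grow along rays. Intermediate frequencies then need no analysis, because the Picard series is accurate to any power of $\e$. The scheme is as follows.
\[
\boxed{\begin{array}{c}\text{sector estimates}\\\text{Section 4}\end{array}}\to
\boxed{\begin{array}{c}\text{Picard iterates}\\\text{Section 5}\end{array}}\to
\begin{array}{c}\boxed{\text{wave action, Section 6}}\\[6pt]\boxed{\text{rays, Section 7}}\end{array}\to
\boxed{\text{bootstrap}}
\]

Let $T_{max}$ be the lifespan of the smooth solution with $\rho>0$. Let $T_\sharp\le T_{max}$ be the largest time up to which the solution is smooth and $1/2\le\rho\le2$. Each time is $0$ if the data violate its condition.

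\begin{thm}\label{thm1}
Let $0\le\mu\le1$, $\gamma>1$, $0<\nu<1/10$ and $A,K>0$. There is $\e_0>0$, depending only on these numbers and on $\psi_1,\psi_2$, with the following property. If $\e\le\e_0$ and
\[
T_\e^{1/2}\le L_1,L_2\le\e^{-A},
\]
then with probability at least $1-\e^K$,
\[
T_{max}\ge T_\sharp\ge\e^\nu T_\e .
\]
On the same event, for $0\le t\le\e^\nu T_\e$, the function $U=(\rho-1,u)$ satisfies
\[
\|U(t)\|_{C^1}\le\e^{1-\nu}(1+t)^{-\mu/2},\qquad
\|U(t)-U_{lin}(t)\|_{C^1}\le\e^{1+\nu/8}(1+t)^{-\mu/2},
\]
where $U_{lin}$ solves the linearized system with the same data.
\end{thm}

\begin{thm}\label{thm2}
In the setting of Theorem \ref{thm1}, suppose that the field has an edge: $\chi=1$ on $[-1,0]$ and $\chi=0$ on $(0,T_\e^2)$. Suppose also that $\int\psi_j\,dx_2\not\equiv0$ for $j=1$ or $j=2$.
\begin{itemize}
\item[(i)] If $L_2=T_\e^{1/2}$, then for each $\alpha>0$ there is $C$ such that $\mathbb P(T_{max}\le CT_\e)\ge1-\alpha$ for all small $\e$.
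\item[(ii)] If $L_2\ge T_\e$, then $\mathbb P(T_\sharp\le T_\e)\to1$ as $\e\to0$.
\end{itemize}
\end{thm}

\begin{rem}
Thus $\log T_{max}/|\log\e|$ in case (i), and $\log T_\sharp/|\log\e|$ in case (ii), converge in probability to $4/(3-2\mu)$. For $\mu=0$, such a field leaves the class of small smooth flows long before the kinetic time.
\end{rem}

\begin{rem}
Theorem \ref{thm1} includes the homogeneous case $\chi\equiv1$. We expect the same upper bound there, but we do not prove it. In (ii) we do not exclude that the density leaves $[1/2,2]$ before a singularity forms.
\end{rem}

Section 2 reformulates the system and introduces the norms. Section 3 reduces Theorem \ref{thm1} to a bound on the Picard iterates and a bootstrap lemma. The former is proved in Sections 4 and 5, and the latter in Sections 6 and 7. Section 8 proves Theorem \ref{thm2}. Auxiliary facts are collected in the appendix.

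\section{Preliminaries}

From now on we write $t$ for $1+t$, so that the data are given at $t=1$. Put
\[
T=2\e^\nu T_\e,\qquad\Gamma=T^{3/4-\mu/2},\qquad\eta=\e\Gamma\le2\e^{\nu/4},\qquad\ell=|\log\e| .
\]
Then $\e^{-1}\le T\le\e^{-4}$. Norms on $\T$ are not normalized by the area, and $\|\cdot\|$ is the $L^2$ norm. Implicit constants never depend on $\e,L_1,L_2,\chi$.

\subsection{Reformulating as a half-wave equation}

By the local theory \cite{Ma}, a unique smooth solution exists, and it continues as long as its $C^1$ norm is bounded and $\rho$ stays in a compact subset of $(0,\infty)$. A disturbance enters gas at rest with speed at most one, see \cite{Si85} and \cite[Lemma 2.1]{CLS}.

The flow remains potential. Write $\rho=1+r$ and $u=\nabla\phi$, where $r$ and $\phi$ have mean zero. With $h(\rho)=(\rho^{\gamma-1}-1)/(\gamma-1)$,
\begin{equation}\label{pot}
\p_tr+\dv(\rho\nabla\phi)=0,\qquad\p_t\phi+\frac\mu t\phi+\frac12|\nabla\phi|^2+h(\rho)=\mathrm{const}(t).
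\end{equation}
For the linearized system, $(a,b)=t^{\mu/2}(|\xi|^{-1/2}\hat r,|\xi|^{1/2}\hat\phi)$ solves
\[
a'=b+\frac{\mu}{2\tau}a,\qquad b'=-a-\frac{\mu}{2\tau}b,\qquad\tau=t|\xi| .
\]
A complex solution is given by the Hankel functions $\tau^{1/2}(H^{(2)}_{(1-\mu)/2},H^{(2)}_{-(1+\mu)/2})$. After normalization it equals $e^{-i\tau}(m_1,m_2)$, with $(m_1,m_2)\to(1,-i)$ as $\tau\to\infty$. Identify $\mathbb C$ with $\R^2$ and define the real matrix $\mathbf B(\tau)z=(\re(m_1z),\re(m_2z))$. The Wronskian gives $\det\mathbf B=1$. The expansions of Hankel functions at $0$ and $\infty$ give
\[
|(\tau\p_\tau)^j\mathbf B^{\pm1}|\lesssim_j1+\tau^{-\mu/2}.
\]
For $\mu=0$, $\mathbf B$ is the identity.

Define a complex function $z$ with mean zero by
\begin{equation}\label{defz}
t^{\mu/2}(|D|^{-1/2}r,|D|^{1/2}\phi)=\mathbf B(t|D|)(\re z,\im z),
\end{equation}
and write $U[z]=(r,u)$. Then \eqref{pot} becomes
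\begin{equation}\label{eqz}
\boxed{(\p_t+i|D|)z=\N(z)},
\end{equation}
\[
\N(z)=-t^{\mu/2}\mathbf B(t|D|)^{-1}\Big(|D|^{-1/2}\dv(ru),\ |D|^{1/2}\big(\tfrac12|u|^2+h(1+r)-r\big)\Big).
\]

Call a multiplier $n(t,\xi)$ \emph{admissible} if
\[
|(t\p_t)^j\p_\xi^\alpha n|\lesssim_{j,\alpha}(|\xi|+1/t)^{1/2}|\xi|^{-|\alpha|}.
\]
Since $\mu\le1$, the entries of $|\xi|^{1/2}\mathbf B^{\pm1}(t|\xi|)$ are admissible. Write $z^+=z$ and $z^-=\bar z$. Each component of $U[z]$ is a sum of terms $t^{-\mu/2}n(t,D)z^\pm$. Let $\N_m$, $m\ge2$, be the symmetric real $m$-linear terms in the Taylor expansion of $\N$. Each is a finite sum of terms
\begin{equation}\label{Nm}
t^{-(m-1)\mu/2}\,n_0(t,D)\prod_{i=1}^mn_i(t,D)z_i^\pm
\end{equation}
with admissible $n_i$.

\subsection{Norms}

Let $S$ range over the dyadic numbers in $[1,2T]$. Choose cutoffs $\vartheta_S=\vartheta(t/S)$ supported in $[S/2,2S]$, with $\sum\vartheta_S=1$ on $[1,T]$. Choose $\tilde\vartheta_S=\tilde\vartheta(t/S)$ equal to one on $[S/2,2S]$ and supported in $(S/4,4S)$. Put
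\[
If(t)=\sum_S\int_1^te^{-i(t-t')|D|}\vartheta_S(t')f(t')\,dt'.
\]
On $[1,T]$ this is the Duhamel operator.

Let $P_\kappa$, $\kappa\in2^{\mathbb Z}$, be the Littlewood--Paley projections in $x$. Only $O(\ell)$ values $\kappa\le1$ occur. For dyadic $\beta\le1$, split $P_\kappa=\sum_\theta P_{\kappa,\beta,\theta}$ smoothly into sectors of aperture $\beta$, with $\theta$ in a $\beta$-net of $\mathbb S^1$. Multipliers adapted to an annulus or to such a sector have integrable kernels on $\R^2$. Hence they are uniformly bounded on every $L^p(\T)$.

For fixed $S$, let $\Delta_\sigma$, $\sigma\in\{1/S,2/S,4/S,\dots\}$, be the Littlewood--Paley projections in $t$. The first of them contains all frequencies $\lesssim1/S$. Put
\[
Q_\sigma=e^{-it|D|}\Delta_\sigma e^{it|D|},\qquad\kappa_S=\kappa+1/S,\qquad\beta(\sigma,\kappa)=\min\{1,(\sigma/\kappa_S)^{1/2}\}.
\]
We use the norms
\begin{align*}
\|z\|_{X^s}&=\sup\,(\sigma S)^{3/4}\|Q_\sigma(\tilde\vartheta_Sz)\|_{L^\infty_tH^s},\\
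\|z\|_{Y^s}&=\sup\,(\sigma S)^{3/4}\br\kappa^s\kappa_S^{-1/4}\beta^{-1/2}\|P_{\kappa,\beta,\theta}Q_\sigma(\tilde\vartheta_Sz)\|_{L^\infty_{t,x}}.
\end{align*}
The first supremum is over $S,\sigma$. The second is over $S,\sigma,\kappa,\theta$ and $\beta\ge\beta(\sigma,\kappa)$. The $Y^s$ norm says that a sector of aperture $\beta$ carries amplitude $\beta^{1/2}$.

\subsection{Useful inequalities}

On $(S/4,4S)$ we can expand an admissible multiplier, times any fixed smooth function of $t/S$, in a Fourier series
\begin{equation}\label{series}
\sum_{j\in\mathbb Z}e^{ijt/S}n^{(j)}(D),\qquad\|n^{(j)}(D)P_\kappa\|_{L^p\to L^p}\lesssim_M\br j^{-M}\kappa_S^{1/2}.
\end{equation}

\begin{lem}\label{embed}
For $t\in\bigcup_S[S/2,2S]$,
\[
\|z(t)\|_{H^s}\lesssim\|z\|_{X^s},\qquad t^{\mu/2}\|U[z](t)\|_{C^s}\lesssim\ell\|z\|_{Y^{s+1}}\quad(s\in\mathbb N_0).
\]
Moreover $\|z\|_{Y^s}\lesssim\|z\|_{X^{s+1}}$.
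\end{lem}

\begin{proof}
The first two bounds follow by summing in $\sigma$ and $\kappa$, with $\beta=1$. A sector of size $\kappa\times\kappa\beta$ contains at most $CL_1L_2(\kappa^2\beta+\kappa/\min L_i)$ points of the dual lattice. Also
\[
\kappa_S^{1/2}\beta\ge S^{-1/2}\gtrsim1/\min L_i .
\]
By Cauchy--Schwarz, $\|P_{\kappa,\beta,\theta}f\|_{L^\infty}\lesssim\br\kappa\kappa_S^{1/4}\beta^{1/2}\|f\|$. This gives the last bound.
\end{proof}

The next fact is familiar from the theory of null forms \cite{KM}.

\begin{lem}\label{angle}
Let $e_i=\pm1$, $\sum_{i=1}^3e_i\xi_i=0$ and $\big|\sum_{i=1}^3e_i|\xi_i|\big|\le\sigma$. Then the angle between any two of the $\xi_i$ is $\lesssim(\sigma/\min|\xi_i|)^{1/2}$.
\end{lem}

\begin{proof}
We have
\[
2(|\xi_1||\xi_2|-\xi_1\cdot\xi_2)=\big|(e_1|\xi_1|+e_2|\xi_2|)^2-|\xi_3|^2\big|\le3\sigma\max|\xi_i|,
\]
and $|\xi_1||\xi_2|\gtrsim\min|\xi_i|\max|\xi_i|$. The other pairs are the same.
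\end{proof}

\section{Reduction to a bootstrap argument}

\subsection{The approximate solution}

Define the Picard iterates by
\begin{equation}\label{picard}
z_1=e^{-i(t-1)|D|}z(1),\qquad z_n=\sum_{m\ge2}\ \sum_{n_1+\dots+n_m=n}I\N_m(z_{n_1},\dots,z_{n_m}).
\end{equation}
For a random variable $F$, write $F\prec a$ if $(\E|F|^p)^{1/p}\lesssim_{p,\delta}\e^{-\delta}a$ for all $p<\infty$ and $\delta>0$. This relation is preserved by products, and by maxima over $\e^{-C}$ variables with uniform bounds.

\begin{prop}\label{iterates}
For all $n\ge1$ and $s\ge0$, $\|z_n\|_{Y^s}\prec\e\eta^{n-1}$.
\end{prop}

We fix parameters in the following order. First, $k$ is a large absolute integer. Next, $\delta$ is a small absolute multiple of $\nu$, and $B\ge10$ depends on $A$. Then $J$, $N$ and $s_0$ are taken large, one after the other. Last, $\e$ is small. The letter $C_0$ denotes exponents that depend only on $A,\gamma,\mu$. In particular, \emph{$C_0$ does not depend on $B$, $J$ or $N$}.

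Put $\e_1=\e^{1-\delta}$ and $\eta_1=\e^{-\delta}\eta$. By Proposition \ref{iterates}, with probability at least $1-\e^K$,
\begin{equation}\label{good}
\ell^4\|z_n\|_{Y^{s_0}}\le\e_1\eta^{n-1}\qquad(n\le N).
\end{equation}
In the rest of this section, and in Sections 6 and 7, we work on this event.

Let $z^a=\sum_{n\le N}z_n$ and $U^a=U[z^a]=(r^a,u^a)$. Lemma \ref{embed} and the differential equations for $U[z_n]$ give
\begin{equation}\label{Ua}
\|\p_t^j\p_x^\alpha U^a(t)\|_{L^\infty}\lesssim\e_1t^{-\mu/2}\qquad(1\le t\le T,\ j+|\alpha|<s_0).
\end{equation}
The residual $\mathcal R=\N(z^a)-(\p_t+i|D|)z^a$ consists of products of total order greater than $N$, and of a Taylor remainder of order $N+1$. Since $\e\le\eta$ and $|\T|^{1/2}\le\e^{-A}$,
\begin{equation}\label{res}
\sup_{[1,T]}\|\mathcal R\|\lesssim\e^{-A}\eta_1^N .
\end{equation}

\subsection{Bootstrap argument}

Let $w=z-z^a$, so that $w(1)=0$. Our bootstrap assumption on an interval $[1,T_1]\subset[1,T]$ is
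\begin{equation}\label{boot}
\boxed{\|w(t)\|_{H^k}\le\e^B.}
\end{equation}

\begin{lem}[Bootstrap lemma]\label{bootlem}
If the solution is smooth on $[1,T_1]$ and satisfies \eqref{boot}, then $\|w(t)\|_{H^k}\le\e^B/2$ on $[1,T_1]$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{Ua} and \eqref{boot}, $\|U\|_{C^1}\lesssim\e_1t^{-\mu/2}$. Lemma \ref{bootlem} and the continuation criterion therefore extend the solution, together with \eqref{boot}, to $[1,T]$. Finally $U_{lin}=U[z_1]$, and $\|U-U_{lin}\|_{C^1}\lesssim(\e_1\eta+\e^B)t^{-\mu/2}$.
\end{proof}

\section{Forcing estimate}

This section is deterministic, and the $z_i$ denote arbitrary functions.

\begin{lem}\label{XY}
For $m\ge2$ and $s\in\R$,
\[
\|I\N_m(z_1,\dots,z_m)\|_{X^{s-2}}\lesssim(\ell^4\Gamma)^{m-1}\|z_m\|_{X^s}\prod_{i<m}\|z_i\|_{Y^{|s|+5}} .
\]
Also, for any $f$,
\begin{equation}\label{crude}
\|If\|_{X^s}\lesssim\sum_SS\|\vartheta_Sf\|_{L^\infty H^s}.
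\end{equation}
\end{lem}

\begin{proof}
Consider the contribution of a source $\vartheta_Sf$ to the norm at a scale $S'$. It vanishes if $S'\le S/8$. It is a free wave if $S'\ge8S$. Lemma \ref{duh}, applied to $e^{it|D|}\vartheta_Sf$, bounds this free wave and also covers $S'\approx S$. With constant $\m$ it gives \eqref{crude}.

Normalize the norms of the $z_i$ to one. For $m\ge3$, Lemma \ref{embed} gives $\|\vartheta_S\N_m\|_{L^\infty H^{s-1}}\lesssim(\ell S^{-\mu/2})^{m-1}$. Since $S\le S^{3(m-1)/4}$, \eqref{crude} suffices.

For $m=2$, by Lemma \ref{duh} with $\m(\sigma)=\sigma^{1/4}$, it suffices to prove
\begin{equation}\label{bil}
\|Q_\sigma(\vartheta_S\N_2)\|_{L^\infty H^{s-2}}\lesssim\ell^3S^{-\mu/2}\sigma^{1/4}.
\end{equation}
Replace $z_i$ by $\tilde\vartheta_Sz_i$ and use \eqref{series}. We are reduced to $S^{-\mu/2}e^{ijt/S}n_0(n_1z_1^\pm\,n_2z_2^\pm)$, with multipliers independent of time. The bounds below grow polynomially in $j$, which is harmless, so we suppress $j$.

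Localize the inputs by $P_{\kappa_i}Q_{\sigma_i}$ and the output by $P_{\kappa_3}Q_\sigma$. Let $\bar\sigma=\max(\sigma,\sigma_1,\sigma_2)$. Let $\kappa_-$ and $\kappa_+$ be the smallest and largest of the $\kappa_i$. Let $\beta$ be $\beta(\bar\sigma,\kappa_-)$, rounded up to a dyadic number. Then $\beta\ge\beta(\sigma_i,\kappa_i)$ for $i=1,2$.

By Lemma \ref{angle}, the frequencies of $z_1$, of $z_2$ and of the output point in the same direction up to $O(\beta)$. Split both inputs into sectors of aperture $\beta$. Each sector of $z_2$ meets $O(1)$ sectors of $z_1$, and the resulting outputs are almost orthogonal. We put $z_1$ in $L^\infty$ and sum the squares of the $L^2$ norms of the pieces of $z_2$. The operator $Q_\sigma$ is an average of time translations and unitary maps, so it preserves this square sum. The localized term is thus bounded by
\[
S^{-\mu/2}(\kappa_{1,S}\kappa_{2,S}\kappa_{3,S})^{1/2}\,\kappa_{1,S}^{1/4}\beta^{1/2}\,
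\frac{\br{\kappa_3}^{s-2}}{\br{\kappa_1}^{|s|+5}\br{\kappa_2}^{s}}\,(\sigma_1S)^{-3/4}(\sigma_2S)^{-3/4}.
\]
Now $\beta^{1/2}\lesssim(\bar\sigma/\kappa_{-,S})^{1/4}$, and the two largest $\kappa_i$ are comparable. Hence this is at most
\[
CS^{-\mu/2}\br{\kappa_+}^{-1}\bar\sigma^{1/4}(\sigma_1S)^{-3/4}(\sigma_2S)^{-3/4}.
\]
Since $\bar\sigma\le\sigma(\sigma_1S)(\sigma_2S)$, summation gives \eqref{bil}.
\end{proof}

Let $\Pi$ be the average in $x_2$. For this part of the output we can stay in $Y^s$.

\begin{lem}\label{YY}
For $m\ge2$ and $s\ge0$,
\[
\|\Pi I\N_m(z_1,\dots,z_m)\|_{Y^s}\lesssim(\ell^4\Gamma)^{m-1}\prod_{i\le m}\|z_i\|_{Y^{s+5}} .
\]
\end{lem}

\begin{proof}
On functions of $x_1$ whose frequencies have a fixed sign, $e^{-it|D|}$ is a translation. Hence $Q_\sigma P_\kappa\Pi$ is bounded on $L^\infty_{t,x}$, and Lemma \ref{duh} applies in the supremum norm. Fix the output frequency $\kappa=\kappa_3$, and put
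\[
\m(\sigma)=\min(\kappa_S,\sigma)^{1/2}=\kappa_S^{1/2}\beta(\sigma,\kappa).
\]

Let $m=2$, and normalize and localize as before. The output direction is $(\pm1,0)$, so only $O(1)$ sectors of each input contribute. Putting both in $L^\infty$, we get the bound
\[
S^{-\mu/2}\kappa_S^{1/2}\beta\prod_{i=1,2}\kappa_{i,S}^{3/4}\br{\kappa_i}^{-s-5}(\sigma_iS)^{-3/4}.
\]
Here $\beta\lesssim(\bar\sigma/\sigma)^{1/2}(\kappa_S/\kappa_{-,S})^{1/2}\beta(\sigma,\kappa)$, and $(\kappa_{1,S}\kappa_{2,S})^{3/4}(\kappa_S/\kappa_{-,S})^{1/2}\lesssim\br{\kappa_+}^2$. Summation gives
\begin{equation}\label{mean}
\|Q_\sigma P_\kappa\Pi(\vartheta_S\N_2)\|_{L^\infty}\lesssim\ell^2\br\kappa^{-s}S^{-\mu/2}\m(\sigma).
\end{equation}

At scales $S'\approx S$ we use Lemma \ref{duh} and
\[
\m(\sigma)/\sigma\le S^{3/4}(\sigma S)^{-3/4}\kappa_S^{1/4}\beta(\sigma,\kappa)^{1/2}.
\]
At scales $S'\ge8S$ we get a free plane wave of size $\ell^2\br\kappa^{-s}S^{(1-\mu)/2}$. At that scale $\kappa_{S'}^{-1/4}\beta^{-1/2}\le S'^{1/4}$, and $S^{(1-\mu)/2}S'^{1/4}\lesssim\Gamma$ because $\mu\le1$. Summing over the $O(\ell)$ values of $S$ proves the case $m=2$.

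For $m\ge3$, Lemma \ref{embed} bounds the left side of \eqref{mean}, with $\N_m$ in place of $\N_2$, by $\ell^m\br\kappa^{-s-1}S^{-(m-1)\mu/2}\kappa_S^{1/2}$. Also $\kappa_S^{1/2}\lesssim\br\kappa S^{1/2}\m(\sigma)$. So \eqref{mean} holds with the extra factor $\ell^{m-2}S^{1/2-(m-2)\mu/2}\lesssim(\ell\Gamma)^{m-2}$, and we conclude as before.
\end{proof}

\section{The estimate of the Picard iterates}

\begin{proof}[Proof of Proposition \ref{iterates}]
Let $dz_n[g]$ be the derivative of $z_n$ with respect to $(\zeta_1,\zeta_2)$ in the direction $g\in L^2(\T;\R^2)$. Put $d_n^s=\sup_{\|g\|\le1}\|dz_n[g]\|_{X^s}$. We prove by induction on $n$ that, for all $s\ge0$,
\begin{equation}\label{ind}
d_n^s+\|z_n\|_{Y^s}\prec\e\eta^{n-1}.
\end{equation}

\emph{The derivative.} Since $\hat\psi_1(0)=0$ and $\mu\le1$, the multipliers taking $\chi\zeta_j$ to $z(1)/\e$ are bounded and rapidly decreasing. Hence $d_1^s\lesssim\e$. For $n\ge2$, differentiate \eqref{picard}. Apply Lemma \ref{XY}, with the differentiated factor in $X^{s+2}$. By induction,
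\[
d_n^s\prec\sum_m\Gamma^{m-1}\e^m\eta^{n-m}\lesssim\e\eta^{n-1}.
\]

\emph{The expectation.} We have $\E z_1=0$. The law of the data is invariant under translations in $x_2$, so $\E z_n=\E\,\Pi z_n$. Lemma \ref{YY} and induction give $\|\E z_n\|_{Y^s}\prec\e\eta^{n-1}$.

\emph{The fluctuation.} The norm $\|z\|_{Y^s}$ is the supremum of $|\mathsf f(z)|$ over linear functionals $\mathsf f$ indexed by $(S,\sigma,\kappa,\beta,\theta,t,x)$. By Lemma \ref{embed}, $|\mathsf f(dz_n[g])|\lesssim d_n^{s+1}\|g\|$. Lemma \ref{poincare} therefore gives, uniformly in $\mathsf f$,
\begin{equation}\label{fluct}
\mathsf f(z_n-\E z_n)\prec\e\eta^{n-1}.
\end{equation}

Only polynomially many functionals matter. Indeed, the Sobolev product rule in \eqref{picard} gives
\[
\|\p_t^j(\tilde\vartheta_Sz_n)\|_{L^\infty H^{s'}}\prec\e^{-C_n}
\]
for all $j,s'$, with $C_n$ independent of $j,s'$. The same holds for $\E z_n$. So the functionals with $\sigma$, $\kappa$ or $|t|/S$ larger than $1/\e$ contribute $\prec\e^M$ for every $M$. For the others, $(t,x)$ can be restricted to a net of polynomially small mesh, with an error $\prec\e^{n}$. Taking the maximum in \eqref{fluct} over the remaining functionals proves \eqref{ind}.
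\end{proof}

\section{The estimate of $\|w\|$}

We assume \eqref{good} and \eqref{boot}, and suprema are taken over $[1,T_1]$. Let $\LL$ be the linearization of $\N$ at $z^a$. Then
\begin{equation}\label{eqw}
(\p_t+i|D|)w=\LL w+F,\qquad\|F\|\lesssim\|\mathcal R\|+\|w\|_{H^2}^2\lesssim\e^{-A}\eta_1^N+\e^B\|w\|.
\end{equation}
We first show that a weak norm of $w$ is negligible.

\begin{lem}\label{low}
$\sup\|w\|_{H^{-2J}}\lesssim T\big(\eta_1^{J-1}\sup\|w\|+\sup\|F\|\big)$.
\end{lem}

\begin{proof}
The difference $\LL-2\N_2(z^a,\cdot)$ maps $H^s$ to $H^{s-1}$ with norm $O(\e_1^2t^{-\mu})$. By Lemma \ref{XY} and \eqref{good},
\[
\|I\LL f\|_{X^{s-2}}\lesssim\eta_1\|f\|_{X^s}\qquad(|s|\le2J).
\]
Extend $w$ and $F$ by zero outside $[1,T_1]$. By \eqref{crude}, $\|I\LL w\|_{X^{-1}}\lesssim T\sup\|w\|$ and $\|IF\|_{X^0}\lesssim T\sup\|F\|$. On $[1,T_1]$ we have
\[
w=(I\LL)^Jw+\sum_{j<J}(I\LL)^jIF,
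\]
and the lemma follows.
\end{proof}

The norm $\|w\|^2$ is the wave action. The next lemma says that it is almost conserved at high frequency. It uses only \eqref{Ua}.

\begin{lem}\label{action}
$\sup\|w\|\le\e^{-C_0}\big(\sup\|w\|_{H^{-2J}}+\sup\|F\|\big)$.
\end{lem}

\begin{proof}
Call a term \emph{negligible} if its $L^2$ norm is at most $\e^{-C_0}(\|w\|_{H^{-2J}}+\|F\|)$. Let $(r,\phi)$ correspond to $w$ under \eqref{defz}, and let $\rho^a=1+r^a$. Apart from the sources due to $F$ and a function of $t$ alone, \eqref{eqw} reads
\[
\p_tr+\dv(\rho^a\nabla\phi+ru^a)=0,\qquad\p_t\phi+\frac\mu t\phi+u^a\cdot\nabla\phi+h'(\rho^a)r=0 .
\]
The function of $t$ is the mean of $u^a\cdot\nabla\phi+h'(\rho^a)r$, and it is negligible.

\emph{Symmetric form.} Put
\[
c=(\rho^a)^{(\gamma-1)/2},\qquad g=(\rho^a/c)^{1/2},\qquad R=t^{\mu/2}r/g,\qquad\Psi=t^{\mu/2}g\phi .
\]
Let $q=(\p_t+u^a\cdot\nabla)\log g-\mu/(2t)$ and $V=g^{-1}\dv(\rho^a\nabla g^{-1})$. Since $g^2h'(\rho^a)=\rho^ag^{-2}=c$, we get, again without the sources,
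\[
\p_tR=-\dv(c\nabla\Psi)-V\Psi-\dv(u^aR)-qR,\qquad\p_t\Psi=-cR-u^a\cdot\nabla\Psi+q\Psi .
\]
Let $M$ be a smooth positive radial multiplier equal to $|\xi|$ for $|\xi|\ge1$. Put $y=M^{-1/2}R+iM^{1/2}\Psi$. In $L^2$ and in $H^{-2J}$, the norms of $y$ and $w$ are equivalent up to a factor $\e^{-C_0}$. Define
\[
\mathsf A=M^{\frac12}cM^{\frac12},\qquad\mathsf B=M^{-\frac12}(-\dv c\nabla-V)M^{-\frac12},\qquad\mathsf K=M^{\frac12}(u^a\cdot\nabla-q)M^{-\frac12}.
\]
Then, up to negligible terms,
\[
\p_ty=-iHy+E\bar y,\qquad H=\tfrac12(\mathsf A+\mathsf B)+\tfrac i2(\mathsf K^*-\mathsf K),\qquad E=\tfrac i2(\mathsf B-\mathsf A)+\tfrac12(\mathsf K^*+\mathsf K).
\]
The operator $H$ is exactly symmetric.

Let $e(t)=\e_1t^{-\mu/2}+1/t$. Then $\int_1^Te^2\,dt\lesssim1+\eta_1^2\lesssim1$. Write $\mathcal O^m$ for pseudodifferential operators of order $m$ whose symbols, with the finitely many derivatives in $(t,x,\xi)$ used below, are $O(e(t))$. The principal symbols cancel in $\mathsf B-\mathsf A$ and in $\mathsf K^*+\mathsf K$. Hence $H-M\in\mathcal O^1$ and $E=E_0\in\mathcal O^0$, both up to fixed multipliers supported in $|\xi|\le1$. These multipliers give negligible terms.

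\emph{Removing $\bar y$.} For $1\le j\le2J$ define
\[
G_j=\tfrac i2E_{j-1}M^{-1},\qquad E_j=i[M,G_j]+\p_tG_j .
\]
By Lemma \ref{psdo}, both lie in $\mathcal O^{-j}$. Their sum $G=\sum G_j\in\mathcal O^{-1}$ satisfies
\[
E_0+i(MG+GM)+\p_tG=E_{2J}.
\]
Let $y'=y+G\bar y$, and let $\bar H$, $\bar E$ be the complex conjugate operators. Up to negligible terms,
\[
\p_ty'+iHy'=E_{2J}\bar y+i\big((H-M)G+G(\bar H-M)\big)\bar y+G\bar Ey .
\]
The first term on the right is negligible. The others are $O(e^2\|y\|)$ in $L^2$, up to negligible terms.

For $t$ larger than a constant $t_0$ we have $\|G\|\le1/2$, and so $\|y'\|\approx\|y\|$. Since $H$ is symmetric,
\[
\frac d{dt}\|y'\|\lesssim e^2\|y'\|+\e^{-C_0}(\|w\|_{H^{-2J}}+\|F\|).
\]
On $[1,t_0]$ the same inequality holds for $y$, because $E$ is bounded and $e\ge1/t_0$. Gronwall's inequality and $T\le\e^{-4}$ finish the proof.
\end{proof}

Choose $J$ so that $\e^{-C_0}T\eta_1^{J-1}\to0$. The two lemmas give $\sup\|w\|\le\e^{-C_0}\sup\|F\|$. With $B$ larger than this $C_0$, \eqref{eqw} yields
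\begin{equation}\label{L2}
\sup\|w\|\le\e^{-C_0}\eta_1^N .
\end{equation}

\section{The estimate of the high order energy}

We keep the assumptions \eqref{good} and \eqref{boot}. In this section $c=\rho^{(\gamma-1)/2}$ and $u$ belong to the true solution. With $v=2(c-1)/(\gamma-1)$,
\begin{equation}\label{sym}
\p_tv+u\cdot\nabla v+c\dv u=0,\qquad\p_tu+u\cdot\nabla u+c\nabla v=-\frac\mu tu .
\end{equation}
The sound rays are the integral curves on $\T\times\mathbb S^1$ of
\[
\V(t,x,\theta)=(u+c\theta,\ \Theta\,\theta^\perp),\qquad\Theta=-\theta^\perp\cdot\Big(\nabla c+\sum_i\theta_i\nabla u_i\Big).
\]
This is the Hamilton field of $a=u\cdot\xi+c|\xi|$, written in terms of $\theta=\xi/|\xi|$. Let $b(t,x,\theta)$ be any real linear combination of the components of $\nabla(v,u)$, with fixed smooth coefficients depending on $\theta$.

\begin{lem}[Averaging along rays]\label{rays}
Let $p(t)=(x(t),\theta(t))$ be a Lipschitz curve on a subinterval of $[1,T_1]$, with $\int|\dot p-\V(t,p)|\,dt\le T^{-2}$. Then $|\int b(t,p)\,dt|\le1$.
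\end{lem}

\begin{proof}
Put $\Lambda=\e^{-\delta}$. Write $X\lessapprox Y$ for $X\lesssim\Lambda^CY$, with an absolute $C$. It suffices to show that $|\int b|\lessapprox\eta$ when the interval lies in one $[S,2S]$. Put $\e_S=\e S^{-\mu/2}$, so that $\e_SS^{3/4}\lesssim\eta$. Let $\theta_0$ be the initial direction, $\p_\parallel=\theta_0\cdot\nabla$ and $\p_\perp=\theta_0^\perp\cdot\nabla$.

We treat three functions together. For $f=b$ and $f=u+(c-1)\theta$, put $l=0$. For $f=\Theta$, put $l=1$.

\emph{Step 1: decomposition.} We claim that for $|\theta-\theta_0|\le S^{-1/2}$ one can write $f=f_0+\sum f_\lambda$. The sum has $O(\ell^2)$ terms, each defined for all $t$ and labelled by a number $\lambda$ with $\Lambda^4/S\lesssim\lambda\le\Lambda$. They satisfy
\begin{equation}\label{pieces}
\begin{gathered}
|f_0|\lessapprox\e_SS^{-1/4-l/2},\qquad|\p_\theta f_\lambda|\lessapprox\e_S\lambda^{1/4},\\
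|f_\lambda|+|\p_\parallel f_\lambda|+\lambda^{-1/2}|\p_\perp f_\lambda|\lessapprox\e_S\lambda^{1/4+l/2}.
\end{gathered}
\end{equation}
Moreover, $t\mapsto f_\lambda(t,x+t\theta,\theta)$ has only frequencies of size $\gtrsim\lambda$.

To see this, replace $f$ by its part linear in $U^a$. By \eqref{Ua} and \eqref{boot}, the error is $\lessapprox\e_S^2+\e^{10}\lesssim\e_SS^{-3/4}$. Express $U^a$ through $\tilde\vartheta_Sz^a$ by \eqref{series}. The terms with $|j|>\Lambda$ or $\kappa>\Lambda$ are $O(\e^{10})$ if $s_0$ is large. All these errors go into $f_0$.

Split each remaining $P_\kappa Q_\sigma(\tilde\vartheta_Sz^a)$ according to the angle of $\xi$ with $\theta_0$. There is a central sector of aperture $\beta_*\approx\min\{1,\Lambda^2\beta(\sigma,\kappa)\}$, and there are pieces at dyadic angles $\beta>\beta_*$. On such a piece $\p_\perp$ costs a factor $\kappa\beta$, and $\p_\parallel$ at most $C\Lambda$. By \eqref{good}, the contribution of the central sectors to $\p_\perp^lU^a$ is
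\[
\lessapprox\e_S\sum_\sigma\min(1,\sigma)^{1/4+l/2}(\sigma S)^{-3/4}\lessapprox\e_SS^{-1/4-l/2}.
\]
They also go into $f_0$.

For fixed $(\kappa,\beta)$, sum the other pieces over $\sigma$. This defines $f_\lambda$, with $\lambda=\kappa\beta^2$. The $\sigma$ that occur satisfy $\lambda\gtrsim\Lambda^4\sigma$. By \eqref{good}, the contribution of this piece to $\p_\perp^iU^a$ is $\lessapprox\e_S\lambda^{1/4+i/2}$. Now
\[
\theta^\perp\cdot\nabla=O(1)\p_\perp+O(S^{-1/2})\p_\parallel,
\]
and \eqref{pieces} follows. Finally $\beta\gg S^{-1/2}$, so that $|\xi|-\theta\cdot\xi\approx\lambda$ on the support of the piece. This dominates $\sigma+|j|/S$, which proves the claim about frequencies.

\emph{Step 2: a bootstrap for the curve.} Assume that on an initial part of the curve, for all $t<t'$ and with $\tau=\max(1,t'-t)$,
\begin{equation}\label{curve}
|\theta(t')-\theta(t)|\le S^{-3/4}\tau^{1/4},\qquad\Big|x(t')-x(t)-\int_t^{t'}\theta\Big|\le S^{-3/4}\tau^{3/4}.
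\end{equation}
Here $x$ is lifted to $\R^2$. In particular $|\theta-\theta_0|\le S^{-1/2}$. Over a time $\tau\in[1,S]$, compare the curve with the line $x(t)+(t'-t)\theta(t)$. The deviation is $O(S^{-3/4}\tau^{5/4})$ across $\theta_0$. Along $\theta_0$ it is $O(S^{-3/4}\tau^{3/4})$, because $|\theta_0\cdot(\theta(t')-\theta(t))|\lesssim S^{-1/2}|\theta(t')-\theta(t)|$.

Let $\mathcal I$ be any interval in this part of the curve. To integrate $f_\lambda$ over $\mathcal I$, take a smooth partition of unity by bumps of length $\tau=\Lambda^2/\lambda$. The $O(1)$ bumps that meet the endpoints contribute
\[
\lessapprox\e_S\lambda^{1/4+l/2}\min(\tau,|\mathcal I|)\lessapprox\e_S|\mathcal I|^{3/4-l/2}.
\]
On every other bump, replace the curve by the line and freeze $\theta$. By \eqref{pieces} and \eqref{curve}, the integrand changes by
\[
\lessapprox\e_SS^{-3/4}\big(\lambda^{\frac14+\frac l2}\lambda^{-\frac34}+\lambda^{\frac34+\frac l2}\lambda^{-\frac54}+\lambda^{\frac14}\lambda^{-\frac14}\big)\lesssim\e_SS^{-1/4-l/2}.
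\]
Along the line, the integral against the bump is $O(\Lambda^{-M}\tau)$ for every $M$, since the frequencies are $\gtrsim\Lambda^2/\tau$. Adding $f_0$ and using $|\mathcal I|\le S$, we obtain
\begin{equation}\label{avg}
\Big|\int_{\mathcal I}f(t,p(t))\,dt\Big|\lessapprox\e_S|\mathcal I|^{3/4-l/2}\lesssim\eta S^{-3/4}|\mathcal I|^{3/4-l/2}.
\end{equation}
Since $\delta\ll\nu$, we have $\Lambda^C\eta\ll1$. Also $T^{-2}\ll S^{-3/4}$. So \eqref{avg} improves \eqref{curve} by a factor $1/2$, and \eqref{curve} holds on the whole curve. The case $f=b$ of \eqref{avg} finishes the proof.
\end{proof}

We have no polynomial bound for the derivatives of the ray flow. The next lemma avoids them by allowing approximate rays at a price.

\begin{lem}[Escape function]\label{weight}
There is a function $W(t,x,\theta)$, Lipschitz in $t$ and smooth in $(x,\theta)$, such that
\[
|W|\le1,\qquad\p_tW+\V\cdot\nabla_{x,\theta}W+b\le1/T,\qquad|\nabla_{x,\theta}^jW|+|\nabla_{x,\theta}^j\p_tW|\lesssim_jT^{3+5j}.
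\]
\end{lem}

\begin{proof}
Let
\[
W_0(t,p_0)=\sup\int_t^{T_1}\big(b(t',p)-T^3|\dot p-\V(t',p)|\big)\,dt',
\]
where the supremum is over Lipschitz curves with $p(t)=p_0$. The exact ray shows that $W_0\ge-1$. A curve with $\int|\dot p-\V|>T^{-2}$ gives a negative value, since $|b|\le1$. So $W_0\le1$ by Lemma \ref{rays}.

Moving quickly from one starting point to another costs $T^3$ times the distance. Hence $W_0$ is $T^3$-Lipschitz in $p_0$, and then $CT^3$-Lipschitz in $t$. Following the exact ray for a short time shows that $\p_tW_0+\V\cdot\nabla W_0+b\le0$ almost everywhere.

Mollify $W_0$ in $(x,\theta)$ at scale $T^{-5}$. The Lipschitz constants of $\V$ and $b$ are $O(1)$, so the inequality changes by $O(T^{-2})$.
\end{proof}

\begin{lem}\label{high}
$\sup\|w\|_{H^{2k}}\le\e^{-C_0}$.
\end{lem}

\begin{proof}
Let $\mathbf u=(v,u)$. By \eqref{Ua} and \eqref{boot}, $\|\mathbf u\|_{C^{k-2}}\le1$. We fix $k$ so large that this controls the finitely many symbol seminorms used below. We write $\simeq$ for equality up to terms whose $L^2$ norm is $\lesssim\|\mathbf u\|_{H^{2k-1}}$. Homogeneous symbols are cut off near $\xi=0$, which only produces such terms.

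Put
\[
Z=\Delta^kv+\frac D{|D|}\cdot\Delta^ku,\qquad D=-i\nabla .
\]
Since $u$ is a gradient, $\Delta^kv=(Z+\bar Z)/2$ and $\Delta^ku=\frac D{|D|}(Z-\bar Z)/2$.

Apply $\Delta^k$ to \eqref{sym}. By the Gagliardo--Nirenberg inequality, the products $\nabla^i\mathbf u\,\nabla^{2k+1-i}\mathbf u$ with $2\le i\le2k-1$ are $\simeq0$. The products $\nabla\mathbf u\,\nabla^{2k}\mathbf u$ are operators of order zero applied to $Z$ and $\bar Z$. So are the commutators with $D/|D|$. Their principal symbols are linear in $\nabla\mathbf u$, since $c$ is affine in $v$. Therefore
\[
\p_tZ+i\Op(a)Z\simeq\Op\Big(b_1-\frac\mu{2t}\Big)Z+\Op\Big(b_2+\frac\mu{2t}\Big)\bar Z,
\]
where $b_1,b_2$ are linear in $\nabla\mathbf u$, with fixed smooth coefficients depending on $\xi/|\xi|$.

The principal symbol in the equation for $\bar Z$ is $u\cdot\xi-c|\xi|=a-2c|\xi|$. Hence the function
\[
Z'=Z+\Op\Big(\frac{i(b_2+\mu/(2t))}{2c|\xi|}\Big)\bar Z
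\]
satisfies $Z'\simeq Z$ and
\[
\p_tZ'+i\Op(a)Z'\simeq\Op\Big(b_1-\frac\mu{2t}\Big)Z'.
\]

Take $W$ from Lemma \ref{weight} for $b=\re b_1+\frac12\dv_x\nabla_\xi a$. Put $\mathcal E=\|\Op(e^W)Z'\|^2$ and $\mathcal D=\e^{-C_0}\|\mathbf u\|_{H^{2k}}\|\mathbf u\|_{H^{2k-1}}$. The seminorms of $e^W$ are at most $\e^{-C_0}$, and they enter only in terms of lower order. By Lemma \ref{psdo},
\[
\mathcal E'=2\re\Big\langle\Op\Big(e^{2W}\Big(\p_tW+\V\cdot\nabla W+b-\frac\mu{2t}\Big)\Big)Z',Z'\Big\rangle+O(\mathcal D).
\]
The sharp G\aa rding inequality and $|W|\le1$ give
\[
\mathcal E'\le CT^{-1}\|\mathbf u\|_{H^{2k}}^2+C\mathcal D,\qquad\|\mathbf u\|^2_{H^{2k}}\lesssim\mathcal E+\mathcal D .
\]
By interpolation, $\mathcal D\le T^{-1}\|\mathbf u\|_{H^{2k}}^2+\e^{-C_0}\|\mathbf u\|^2$, with a larger $C_0$. Also $\|\mathbf u\|\le\e^{-A}$ and $\mathcal E(1)\le\e^{-C_0}$. Gronwall's inequality gives $\|\mathbf u\|_{H^{2k}}\le\e^{-C_0}$.

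The same bound follows for $(r,u)$, and then for the frequencies $|\xi|\ge1$ of $z$. For $z^a$ we use \eqref{good}. For the low frequencies of $w$ we use \eqref{boot}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bootlem}]
By \eqref{L2} and Lemma \ref{high},
\[
\|w\|_{H^k}^2\le\|w\|\,\|w\|_{H^{2k}}\le\e^{-C_0}\eta_1^N .
\]
Here $\eta_1\le\e^{\nu/8}$, and $C_0$ does not depend on $N$. So the right side is less than $\e^{2B}/4$ for large $N$.
\end{proof}

\section{The upper bound}

We use the test function method, as in \cite{Si85,Ra,LS}. In case (ii) we localize it near one ray.

Let $\psi_1,\psi_2$ be supported in $|x|\le R$. Lift the solution to $\R^2$. For $t\lesssim T_\e$ the gas is at rest in the strip $R+t\le x_1\le T_\e^2/2$. We replace it by the rest state for all $x_1\ge R+t$, and obtain a smooth bounded solution on $\R^2$. Write $(r_0,u_0=\nabla\phi_0)$ for its data.

For $\lambda>0$, let
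\[
\omega=t^{(1+\mu)/2}K_{(1-\mu)/2}(\lambda t),\qquad\tilde\omega=\frac\mu t\omega-\omega'=\lambda t^{(1+\mu)/2}K_{(1+\mu)/2}(\lambda t),
\]
where $K_\alpha$ is the modified Bessel function. Then $\tilde\omega'=-\lambda^2\omega$, and $\omega\approx\tilde\omega\approx t^{\mu/2}e^{-\lambda t}$ for $t\ge1$. Constants now depend on $\lambda$.

Let $\Phi>0$ solve $\Delta\Phi=\lambda^2\Phi$ near the support of the disturbance. Put
\[
G=\int\tilde\omega r\Phi+\omega\rho u\cdot\nabla\Phi,\qquad F=\int\tilde\omega r\Phi+\omega u\cdot\nabla\Phi .
\]
With the convex function $P(\rho)=p(\rho)-p(1)-(\rho-1)$, the equations give
\begin{align}
G'&=\omega\int\rho\,\nabla^2\Phi(u,u)+\lambda^2P(\rho)\Phi,\label{G}\\
F'&=\int\tilde\omega\,ru\cdot\nabla\Phi+\lambda^2\omega\Big(\frac12|u|^2+h(\rho)-r\Big)\Phi .\label{F}
\end{align}
The second identity uses irrotationality. At the initial time,
\[
F(1)=\int\big(\tilde\omega(1)r_0-\lambda^2\omega(1)\phi_0\big)\Phi
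\]
is a centered Gaussian variable, and $G(1)-F(1)=\omega(1)\int r_0u_0\cdot\nabla\Phi$. Conditionally on $\zeta_1$, this last integral is a centered Gaussian variable. For the functions $\Phi$ used below, this gives
\begin{equation}\label{quad}
G(1)-F(1)\prec\e^2T_\e^{1/4}.
\end{equation}
Put $a_j(\lambda)=\int\psi_je^{\lambda x_1}dx$. By hypothesis, $(a_1,a_2)\ne0$ outside a discrete set of $\lambda$. We use only such $\lambda$.

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Take $\Phi=e^{\lambda x_1}$, and integrate over one period in $x_2$. Then $F(1)$ is $\e$ times a nontrivial combination of the pairings of $\zeta_1$ and $\zeta_2$ with $\chi e^{\lambda x_1}\mathbf 1_{x_1\le0}$. Its variance is $\approx\e^2L_2=\e^2T_\e^{1/2}$.

For $1\le\lambda\le\lambda'$, the correlation of the two variables is at most $C(\lambda/\lambda')^{1/2}$, with an absolute $C$. Choose finitely many widely separated values of $\lambda$, so that the normalized variables are almost independent. If there are enough of them, and $c_\alpha>0$ is small, then by \eqref{quad} one of them satisfies
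\[
G(1)\ge c_\alpha\e T_\e^{1/4}
\]
with probability at least $1-\alpha$. Fix that $\lambda$.

Let $\bar\rho$ and $\bar m$ be the means of $\rho$ and $\rho u_1$ for the measure $\Phi\,dx$ on $x_1\le R+t$. Jensen's inequality in \eqref{G} gives
\[
G'\gtrsim L_2t^{\mu/2}\big(\bar m^2/\bar\rho+P(\bar\rho)\big).
\]
Put $y=G/(L_2t^{\mu/2})>0$. Then $\max(\bar\rho-1,\bar m)\gtrsim y$. For $y\ge1$, distinguish whether $\bar\rho\ge2y^{2/(\gamma+1)}$. For $y\le1$, distinguish whether $\bar\rho\ge2$. In all cases
\[
G'\gtrsim L_2t^{\mu/2}\min(y^2,y^q),\qquad q=2\gamma/(\gamma+1)>1 .
\]
As long as $y\le1$, this reads $G'\gtrsim G^2/(T_\e^{1/2}t^{\mu/2})$. Since $\e T_\e^{3/4-\mu/2}=1$, the function $y$ must reach $1$ at some time $t_1\le CT_\e$, if the solution lives that long. Also $t_1\to\infty$ as $\e\to0$ on the event $y(1)\le\e$, whose probability tends to one, unless $y$ reaches $1$ earlier than the differential inequality requires. To cover both possibilities, start the argument at time $T_\e$ instead of $1$; this is allowed because $G$ is increasing. Then $T_\e\le t_1\le CT_\e$ and $y(t_1)\ge1$. After $t_1$ we have $y'\ge cy^q-y/t\ge cy^q/2$. So $y$ becomes infinite within a bounded further time, and $T_{max}\le CT_\e$.
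\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Fix one $\lambda$. For $b\in\R$, take
\[
\Phi=K_0(\lambda|x-(2T_\e,b)|)/K_0(2\lambda T_\e).
\]
For $t\le T_\e$ and $x_1\le R+t$, the asymptotics of $K_0$ give
\[
|\nabla\Phi|\lesssim\Phi,\qquad\nabla^2\Phi\ge-C\Phi/T_\e,\qquad\omega\int_{x_1\le R+t}\Phi\lesssim t^{\mu/2}T_\e^{1/2}.
\]

Suppose that the solution is smooth, with $1/2\le\rho\le2$, on $[1,T_\e]$. Then $P(\rho)\gtrsim r^2$ and $|h(\rho)-r|\lesssim r^2$. Let $\mathcal J=G+c_0F$, with a small fixed $c_0>0$. By \eqref{G}, \eqref{F} and Cauchy--Schwarz,
\[
\mathcal J'\gtrsim\omega\int(r^2+|u|^2)\Phi\gtrsim\frac{\mathcal J^2}{t^{\mu/2}T_\e^{1/2}} .
\]
Integrating, we find a constant $C_*$ such that, for every $b$,
\begin{equation}\label{necessary}
\mathcal J(1)\le C_*T_\e^{(\mu-1)/2}=C_*\e T_\e^{1/4}.
\end{equation}

Now $F(1)$ is $\e$ times a combination of the pairings of $\zeta_j$ with
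\[
\chi(y_1)\mathbf 1_{y_1\le0}\int\psi_j(x)\Phi(y+x)\,dx .
\]
On $[-1,0]\times\{|y_2-b|\le T_\e^{1/2}\}$ this function equals $(a_j(\lambda)+o(1))\Phi(y)$, and $\Phi\approx1$. Restrict the pairings to the box $-\ell^2\le y_1\le0$, $|y_2-b|\le\ell T_\e^{1/2}$. The error is $\prec\e^M$ for every $M$, and the restricted variable has variance $\gtrsim\e^2T_\e^{1/2}$.

Since $L_2\ge T_\e$, there are $\lfloor T_\e^{1/3}\rfloor$ values of $b$ with disjoint boxes. The corresponding variables are independent. Each exceeds $2C_*\e T_\e^{1/4}$ with probability bounded below. With probability tending to one, one of them does so. By \eqref{quad}, \eqref{necessary} then fails, outside an event of vanishing probability. Hence $\mathbb P(T_\sharp\le T_\e)\to1$.
\end{proof}

\appendix
\section{Useful lemmas}

\begin{lem}\label{duh}
Let $f$ be a bounded function of $t$ with values in a Banach space, supported in $|t|\lesssim S$. Suppose that $\|\Delta_\sigma f\|_{L^\infty}\le\m(\sigma)$, where $\m(\sigma)\le\m(2\sigma)\le\sqrt2\,\m(\sigma)$. Then $g(t)=\int_1^tf$ satisfies
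\[
\|g\|_{L^\infty}\lesssim S\m(1/S),\qquad\|\Delta_\sigma(\varphi(t/S)g)\|_{L^\infty}\lesssim\m(\sigma)/\sigma
\]
for every fixed $\varphi\in C_c^\infty(\R)$.
\end{lem}

\begin{proof}
For $\sigma>1/S$, let $g_\sigma=\p_t^{-1}\Delta_\sigma f$. Then $\|g_\sigma\|_{L^\infty}\lesssim\m(\sigma)/\sigma$, and these bounds sum to $O(S\m(1/S))$. The remainder $g_0=g-\sum g_\sigma$ has derivative $\Delta_{1/S}f$. So $\|\p_t^jg_0\|\lesssim S^{1-j}\m(1/S)$ for $|t|\lesssim S$. This proves the first bound, since $g$ is constant on each side of the support of $f$.

It also gives $\|\Delta_\sigma(\varphi g_0)\|_{L^\infty}\lesssim(\sigma S)^{-2}S\m(1/S)\le\m(\sigma)/\sigma$. If $\sigma'$ is not comparable to $\sigma$, the rapid decay of $\hat\varphi$ gives
\[
\|\Delta_\sigma(\varphi g_{\sigma'})\|_{L^\infty}\lesssim(S\max(\sigma,\sigma'))^{-2}\m(\sigma')/\sigma'.
\]
Summing over $\sigma'$ proves the second bound.
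\end{proof}

\begin{lem}[Gaussian Poincar\'e inequality, \cite{Pi}]\label{poincare}
Let $F$ be a polynomial functional of white noise, and let $|dF|$ be the norm of its derivative as a linear form on $L^2$. For $2\le p<\infty$,
\[
\E|F-\E F|^p\le C_p\,\E|dF|^p,
\]
where $C_p$ depends only on $p$.
\end{lem}

\begin{lem}[{\cite[Section 18.1]{Ho}}]\label{psdo}
Let $a$ and $a'$ be symbols in $S^m_{1,0}$ and $S^{m'}_{1,0}$.
\begin{itemize}
\item $\Op(a)$ maps $H^s$ to $H^{s-m}$.
\item $\Op(a)\Op(a')-\Op(aa'-i\nabla_\xi a\cdot\nabla_xa')$ has order $m+m'-2$.
\item $\Op(a)^*-\Op(\bar a-i\dv_x\nabla_\xi\bar a)$ has order $m-2$.
\item If $m=0$ and $a\ge0$, then $\re\br{\Op(a)f,f}\ge-C\|f\|^2_{H^{-1/2}}$ (the sharp G\aa rding inequality).
\end{itemize}
Each constant is bounded by finitely many seminorms of the symbols, linearly in each symbol.
\end{lem}

For symbols periodic in $x$, the same bounds hold on $\T$, uniformly in $L_1,L_2$. To see this, apply them on $\R^2$ to $\varphi(x/n)f(x)$, with $f$ periodic and $\varphi\in C_c^\infty$, and let $n\to\infty$.

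\end{document}
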